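# The best integer multiple rules for the mesons and baryons, and the limit of their significance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koschmieder found that eleven meson and baryon masses are integer multiples of $m(\pi^0)$ within 3.3%. We determine the best possible rules of this kind. The same eleven masses are multiples of 33.98 MeV within 0.78%, and no unit above 27.3 MeV does better. All stable hadrons are multiples of 27.45 MeV within 1.68%, and no unit above 9.2 MeV does better. The probability that the original rule holds by chance is about 0.02, not $10^{-20}$. We then determine when any test can establish an integer multiple rule with an unknown unit. For $n$ masses with a smooth distribution of the residuals, we obtain the largest detectable scale of the multiples up to a factor that tends to one as $n\to\infty$.

## 1 The spectrum of the masses and its best unit

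A regularity of the particle masses is useful to a theory only if it is accurate and if chance cannot account for it. Koschmieder [1] divides the stable mesons and baryons into two branches. The masses of the $\gamma$-branch, listed in Table I, are multiples of $m(\pi^0)$ within 3.3%. Those of the $\nu$-branch are multiples of $m(\pi^\pm)$ times a factor $0.86\pm0.02$.

Smaller units have also been proposed. A unit near 35 MeV goes back to Nambu [2] and was developed by Mac Gregor and by Palazzi, who fits a separate unit to each family and finds 33.86 MeV for one of them [3]. Greulich [4] claims an accuracy of about 1% with 35.01 MeV, although this unit misses the $\pi^0$ by 3.6%. We shall find the optimum over all of these units. The masses used are the central values of [5].

We say that a rule has unit $u$ and accuracy $\delta$ if $|m_i/(N_iu)-1|\le\delta$ for positive integers $N_i$. Once the integers are chosen, let $\mu_+$ and $\mu_-$ be the largest and smallest of the quotients $m_i/N_i$. The best unit and accuracy are then
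$$u=\tfrac12(\mu_++\mu_-),\qquad \delta=\frac{\mu_+-\mu_-}{\mu_++\mu_-}.$$
We must therefore minimize the spread $\mu_+/\mu_-$. Table I gives a rule for each of the values $N_0=1,2,3,4$ of the integer assigned to the $\pi^0$.

**Table I.** The best rules for the $\gamma$-branch. The entries are $N_i$, with $m_i/N_i$ in MeV in parentheses. The extreme quotients are in bold type. The last row is explained below.

| | $m$ (MeV) | $N_0=1$ | $N_0=2$ | $N_0=3$ | $N_0=4$ |
|---|---|---|---|---|---|
| $\pi^0$ | 134.977 | 1 (134.977) | 2 (**67.488**) | 3 (44.992) | 4 (33.744) |
| $\eta$ | 547.862 | 4 (136.966) | 8 (68.483) | 12 (45.655) | 16 (**34.241**) |
| $\eta'$ | 957.78 | 7 (136.826) | 14 (68.413) | 21 (45.609) | 28 (34.206) |
| $\Lambda$ | 1115.683 | 8 (**139.460**) | 16 (69.730) | 25 (**44.627**) | 33 (33.809) |
| $\Sigma^0$ | 1192.642 | 9 (132.516) | 17 (**70.155**) | 26 (**45.871**) | 35 (34.075) |
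| $\Xi^0$ | 1314.86 | 10 (**131.486**) | 19 (69.203) | 29 (45.340) | 39 (**33.714**) |
| $\Omega^-$ | 1672.45 | 12 (139.371) | 24 (69.685) | 37 (45.201) | 49 (34.132) |
| $\Lambda_c^+$ | 2286.46 | 17 (134.498) | 33 (69.287) | 50 (45.729) | 67 (34.126) |
| $\Sigma_c^0$ | 2453.75 | 18 (136.319) | 36 (68.160) | 54 (45.440) | 72 (34.080) |
| $\Xi_c^0$ | 2470.44 | 18 (137.247) | 36 (68.623) | 55 (44.917) | 73 (33.842) |
| $\Omega_c^0$ | 2695.2 | 20 (134.760) | 39 (69.108) | 60 (44.920) | 79 (34.116) |
| $u$ (MeV) | | 135.473 | 68.822 | 45.249 | 33.978 |
| $\delta$ | | 2.94% | 1.94% | 1.37% | 0.776% |
| chance | | 0.010 | 0.047 | 0.074 | 0.014 |

Table II shows that these rules are optimal. The cases in each row exhaust all choices of the integers. Each bound is the ratio of two quotients, taken from the particles named and the $\pi^0$. The smallest bound in each row is attained in Table I.

**Table II.** Lower bounds on the spread $\mu_+/\mu_-$.

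| $N_0$ | cases and bounds |
|---|---|
| 1 | $N_\Lambda\ge9$: 1.088. $N_\Xi\le9$: 1.082. $N_\Lambda\le8,\ N_\Xi\ge10$: **1.0606**. |
| 2 | $N_\eta\ge9$: 1.108. $N_\Sigma\le17$: **1.0395**. $N_\Sigma\ge18,\ N_\Lambda\le16$: 1.052. $N_\Lambda\ge17,\ N_\eta\le8$: 1.043. |
| 3 | $N_\eta\ge13$: 1.067. $N_\Lambda\le24$: 1.033. $N_\Lambda\ge25,\ N_\Sigma\le26$: **1.0279**. $N_\Sigma\ge27,\ N_\eta\le12$: 1.033. |
| 4 | $N_\eta\ge17$: 1.047. $N_\Xi\le38$: 1.025. $N_\eta\le16,\ N_\Xi\ge39$: **1.0156**. |

A rule with $u\ge27.3$ MeV and $\delta\le0.78\%$ must have $N_0\le4$. The last column of Table I is therefore the most accurate rule among all such units.

We next drop the division into branches. Giving both pions the integer 5 yields $u=27.4547$ MeV and $\delta_0=1.673\%$. The quotients $m(K^\pm)/18=27.43$, $m(K^0)/18=27.65$ and $m(\eta)/20=27.39$ MeV lie within this tolerance. The intervals $Nu(1\pm\delta_0)$ of consecutive integers overlap for $N\ge30$, so they cover every mass above 810 MeV. This includes all the remaining stable hadrons.

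This accuracy is also optimal. The ratio of the pion masses is 1.03403, so the spread can be smaller than this only if the $\pi^\pm$ has a larger integer than the $\pi^0$ and $1+1/N_0<1.03403^2$. That requires $N_0\ge15$ and hence $u<9.2$ MeV. The only units larger than 27.4547 MeV that could attain $\delta_0$ are $137.274/N_0$ MeV with $N_0\le4$. For $N_0=1,2,4$ they miss the $K^\pm$ by more than 2.7%, and for $N_0=3$ the proton is missed by more than 2.3%.

We come to the question of chance. Ref. [1] estimates the probability of a coincidence at less than $10^{-20}$. A figure of that size arises if ten ratios are required to be integers to two decimals, but the best of the observed ratios misses by 0.03. The appropriate calculation follows Radu's treatment [6] of Greulich's rule. If each $m_i/u$ is independently uniform within $\pm\frac12$ of its integer, the tolerance $\delta$ is met with probability
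$$\prod_i\min(1,2\delta N_i).$$
For $u=m(\pi^0)$ and $\delta=0.0333$, the ten heavier particles give
$$0.0666^6\cdot4\cdot7\cdot8\cdot9\cdot10\cdot12=0.021.$$
If the ratios are instead uniform between 1 and 20, as in [1], the gaps between the allowed intervals have total length $\sum_{N=1}^{14}[1-(2N+1)\delta]=6.541$. The probability is then $(1-6.541/19)^{10}=0.015$.

The last row of Table I gives the same product for the optimal rules. It makes no allowance for the fitting of $u$ and $\delta$, and even so it is never below 1%.

To summarize, the accuracy of the rule can be improved by a factor of four, but the improved rule is hardly less probable than the original one. We must ask what evidence a rule with a fitted unit can provide at all.

## 2 The limit of detection

The search for an unknown unit was posed as a statistical problem by Broadbent [7]. Kendall [8] introduced the statistic $\sum_i\cos(2\pi m_i/u)$, Kent [9] proved a Gaussian limit theorem for it, and Freeman [10] gave a Bayesian analysis. These works study particular procedures. To our knowledge the performance of the best possible test has not been determined.

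Fix $0<a<b$ and $B$. Let $f_1,\dots,f_n$ be probability densities that vanish outside $[a,b]$ and have total variation at most $B$ on the real line. Under the hypothesis of chance, $P_0$, the masses are independent with these densities.

The residuals of a genuine rule are described by a density $g=e^\psi$ of period one, with $\int_0^1g=1$. We assume that $\psi$ is even, three times continuously differentiable, and strictly decreasing on $[0,\frac12]$. Kendall's choice $\psi(\theta)=\beta\cos2\pi\theta-\ln I_0(\beta)$, with $\beta>0$, is an example. Under the hypothesis $P_t$ of a rule with unit $1/t$, the masses are independent with densities $f_i(x)g(tx)/Z_i(t)$, where $Z_i(t)$ normalizes.

The unknown $t$ is uniform on $[T,2T]$, so the multiples are of order $T$. Let $R$ be the least possible sum of the probabilities of announcing a rule that is absent and of missing one that is present. The minimum is over all tests, including those that use the $f_i$ and $g$.

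Let $D$, $\sigma^2$ and $\kappa$ be the mean, variance and third central moment of $\psi(\theta)$ when $\theta$ has density $g$. Thus $D>0$ is the relative entropy of the residuals. Put
$$J=\Big(\int_0^1g\,\psi'^2\,d\theta\Big)\sum_{i=1}^nE_0\,m_i^2 ,$$
which is of order $n$. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density.

*Let $0<r<1$ and $\Phi(z_r)=r$, and define $T_*$ by*
$$\ln T_*=nD+\sigma\sqrt n\,z_r-\frac12\ln\frac{J}{2\pi}+\frac{\kappa(z_r^2-1)}{6\sigma^2}-\frac12-\ln(1-r).\tag{1}$$
*For every $\epsilon>0$ and all sufficiently large $n$,*
$$R<r\quad\text{if } n^2\le T\le e^{-\epsilon}T_*,\qquad\qquad R>r\quad\text{if } T\ge e^{\epsilon}T_* .$$

To leading order, a rule with multiples of size $N$ thus needs $(\ln N)/D$ particles, whatever test is used.

The first two terms of (1) have the form known from channel resolvability, from which we also take the truncation of the likelihood ratio [11]. The related problem of detecting one of many orthogonal signals was treated in [12]. Here the candidate units form a continuum and are correlated through all their harmonics. The count of level crossings in Section 3.1 follows the idea of Davies [13].

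## 3 The derivation of the limit

Put
$$S_t=\sum_i\psi(tm_i),\qquad L_t=\frac{dP_t}{dP_0}=\frac{e^{S_t}}{\prod_iZ_i(t)},\qquad L=\frac1T\int_T^{2T}L_t\,dt .$$
The Neyman–Pearson lemma gives $R=E_0\min(1,L)$. Define
$$\ell=\ln T+\tfrac12\ln(J/2\pi),\qquad z=\frac{\ell-nD}{\sigma\sqrt n},$$
so that $e^\ell$ is of order $T\sqrt n$. The positive constants $c,C$ depend only on $a,b,B,\psi$, and in Section 3.3 also on a bound for $|z|$.

Let $G$ be the distribution function of $\sum_i\psi(\theta_i)$ for independent $\theta_i$ with density $g$. The summands are bounded and nonlattice, so the Edgeworth expansion [14] holds uniformly in $v$:
$$G(nD+\sigma\sqrt n\,v)=\Phi(v)+\frac{\kappa(1-v^2)\varphi(v)}{6\sigma^3\sqrt n}+o(n^{-1/2}).\tag{2}$$
In particular $G$ gives mass at most $C/\sqrt n$ to every interval of length one.

### 3.1 One unit

Let $T\ge n^2$, and write $tm_i=N_i+\theta_i$ with $|\theta_i|\le\frac12$. Replacing $f_i$ by its average on each cell $(N\pm\frac12)/t$ changes it by at most $B/t$ in $L^1$. It follows that $Z_i(t)=1+O(1/T)$. It also follows that $P_t$ is within $Cn/T$, in total variation, of a law $Q_t$ under which all the $N_i$ and $\theta_i$ are independent and each $\theta_i$ has density $g$.

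The derivative of $S_t$ with respect to $t$ is
$$S_t'=U+O(n/T),\qquad U=\sum_i(N_i/t)\,\psi'(\theta_i).$$
Under $Q_t$, condition on all the $N_i$ and $|\theta_i|$. This fixes $S_t$, while $U$ becomes a sum of bounded terms with independent symmetric signs. Its conditional mean modulus is at most $C\sqrt n$. Hence, for every $\gamma$,
$$E_t\big[|S_t'|;\ \gamma-1\le S_t\le\gamma\big]\le C\sqrt n\cdot n^{-1/2}+Cn^2/T\le C.$$
On this event $1/L_t\le Ce^{-\gamma}$, so the same expectation under $P_0$ is at most $Ce^{-\gamma}$.

If $S_t$ exceeds $\gamma$ somewhere in $[T,2T]$, then either $S_T\ge\gamma-1$ or the path crosses the band $[\gamma-1,\gamma]$. The first event has $P_0$-probability at most $Ce^{-\gamma}$. In the second, the integral of $|S_t'|$ over the times spent in the band is at least one. Markov's inequality gives
$$P_0\big(\max_tS_t>\gamma\big)\le CTe^{-\gamma}.\tag{3}$$
The test that announces a rule when $\max_tS_t>\ell$ therefore has total error at most $CTe^{-\ell}+G(\ell)+Cn/T$. In particular
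$$R\le\Phi(z)+C/\sqrt n.\tag{4}$$

### 3.2 Two units

From now on $T\ge n^{12}$. Let $T\le t\le s\le2T$ and $y=s-t$. We first show that
$$\omega_i:=E_0\sqrt{g(tm_i)\,g(sm_i)}\le1-c\min(1,y^2)+C/T.\tag{5}$$

The Fourier coefficients $\chi_j$ of $\sqrt g$ are real and absolutely summable, and $\sum\chi_j^2=1$. Since $g$ decreases on $[0,\frac12]$, we have $\chi_1>0$. Expanding,
$$\omega_i=\sum_{j,k}\chi_j\chi_k\,E_0\cos2\pi(jt-ks)m_i .$$
Integration by parts gives
$$|E_0e^{2\pi i\nu m_i}|\le B/(2\pi|\nu|),\tag{6}$$
so the terms with $|jt-ks|\ge T/2$ contribute $O(1/T)$.

Among the remaining terms each $j$ and each $k$ occurs at most once, and $j=1$ can occur only with $k=1$. We bound every such term other than $(1,1)$ by $(\chi_j^2+\chi_k^2)/2$. Whether or not the pair $(1,1)$ occurs, this gives
$$\omega_i\le1-\tfrac14\chi_1^2\,E_0(1-\cos2\pi ym_i)+C/T.$$
For $y\le1/(4b)$ the last expectation is at least $cy^2$, because $m_i\ge a$. For larger $y$ it is at least $c$, because $f_i\le B$ and so $ym_i$ stays a fixed distance from the integers with probability at least $\frac12$. This proves (5).

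Next we show that for every $\gamma$
$$E_0[L_tL_s;\ S_t\le\gamma,\ S_s\le\gamma]\le Ce^\gamma n^{-1/2}e^{-cn\min(1,y^2)}.\tag{7}$$
Put $Y=(S_t+S_s)/2$. Let $\tilde E$ refer to independent masses with densities $f_i(x)\sqrt{g(tx)g(sx)}/\omega_i$. The left side of (7) is at most
$$C\Big(\prod_i\omega_i\Big)\tilde E[e^Y;\ Y\le\gamma].$$
If $y\ge c_0$, for any fixed $c_0>0$, we bound the expectation by $e^\gamma$ and absorb $n^{-1/2}$ in the exponential supplied by (5).

If $y<c_0$, the $i$th summand of $Y$ differs from $\psi(tm_i)$ by at most $Cc_0$. The $P_0$-variance of $\psi(tm_i)$ tends to that of $\psi$ under the uniform law, which is positive, and the new densities are at least $cf_i$. For small $c_0$, the summands of $Y$ are therefore bounded and have variances at least $c$. By the Berry–Esseen theorem [14], $Y$ lies in any unit interval with probability at most $C/\sqrt n$. Summing over the unit intervals below $\gamma$ gives $\tilde E[e^Y;Y\le\gamma]\le Ce^\gamma/\sqrt n$, and (7) follows.

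Most pairs obey a better bound. Put $H=n^6$, and call $(t,s)$ *resonant* if $|jt+ks|<H^2$ for some integers $(j,k)\ne(0,0)$ with $|j|,|k|\le H$. For each $t$, the resonant $s$ have total length at most $Cn^{24}$.

We use the Erdős–Turán–Koksma inequality [15]. For a probability measure $\lambda$ on the two-dimensional torus, the measure of any rectangle differs from its area by at most
$$C\Big(\frac1H+\sum_{0<\max(|j|,|k|)\le H}\frac{|\hat\lambda(j,k)|}{\max(1,|j|)\max(1,|k|)}\Big).$$
For the law of $(tm_i,sm_i)$ modulo one, with $(t,s)$ nonresonant, this is at most $C/H$ by (6).

Divide the torus into squares of side $n^{-2}$. Each has probability at most $1+Cn^{-2}$ times its area. On a product of $n$ such squares, $S_t$ and $S_s$ vary by at most $C/n$. Consequently, for any interval or half-line $\Delta$ and any nonresonant pair,
$$E_0[L_tL_s;\ S_t\in\Delta,\ S_s\in\Delta]\le(1+C/n)\,G(\Delta^+)^2.\tag{8}$$
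Here $G(\Delta^+)$ is the mass that $G$ gives to $\Delta$ enlarged by $C/n$.

Now truncate the likelihood ratio:
$$A=\frac1T\int_T^{2T}L_t\,\mathbf 1\{S_t\le\gamma\}\,dt,\qquad q=E_0A=G(\gamma)+O(n/T).$$
In $E_0A^2$ we use (8) and (2) for the nonresonant pairs and (7) for the others. Since $\int e^{-cny^2}dy+n^{24}e^{-cn}\le C/\sqrt n$, we obtain, uniformly in $\gamma$,
$$\operatorname{Var}_0A\le\frac{Ce^\gamma}{nT}+o(n^{-1/2})\le\frac{Ce^{\gamma-\ell}}{\sqrt n}+o(n^{-1/2}).\tag{9}$$

If $z\to+\infty$, we may take $\gamma=nD+\sigma\sqrt n\,v\le\ell$ for any fixed $v$. Then $A\to\Phi(v)$ in probability, and $R\ge E_0\min(1,A)$ shows that $R\to1$. If $z\to-\infty$, then $R\to0$ by (4). It remains to treat bounded $z$.

### 3.3 The critical range

Passing to a subsequence, we assume that $z$ converges. Put
$$d=1-\Phi(z),\qquad \rho=\frac{\varphi(z)}{\sigma\sqrt n}.$$
By (2), $G(\ell+x)=G(\ell)+\rho x+o(n^{-1/2})$ uniformly for bounded $x$.

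Fix a large $M$. We shall let $n\to\infty$ first and then $M\to\infty$. Take $\gamma=\ell-M$ in the definition of $A$, and put
$$W=\frac1T\int_T^{2T}L_t\,\mathbf 1\{|S_t-\ell|<M\}\,dt,\qquad E_0W\le CM/\sqrt n .$$
By (3), $L=A+W$ outside an event of probability $Ce^{-M}/\sqrt n$. We use the identity
$$\min(1,A+W)=A-(A-1)_++\min\big(W,(1-A)_+\big).$$

The first term has mean $q=G(\ell)-M\rho+o(n^{-1/2})$. The second is at most $(A-q)^2/[4(1-q)]$, so by (9) its mean is at most $Ce^{-M}/\sqrt n+o(n^{-1/2})$.

In the third term we replace $(1-A)_+$ by $d$. By (9), the event $|A-q|>e^{-M/3}$ has probability at most $Ce^{-M/3}/\sqrt n+o(n^{-1/2})$. Outside this event the replacement changes the term by at most $2e^{-M/3}\mathbf 1\{W>d/2\}$, and $P_0(W>d/2)\le CM/\sqrt n$. Altogether
$$R=G(\ell)-M\rho+E_0\min(W,d)+O(Me^{-M/3}n^{-1/2})+o(n^{-1/2}).\tag{10}$$

Writing $\min(W,d)=W\min(1,d/W)$ and changing the measure, we have
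$$E_0\min(W,d)=\frac1T\int_T^{2T}E_t\big[\min(1,d/W);\ |S_t-\ell|<M\big]\,dt.\tag{11}$$
Split $W=W_t+W'$, where $W_t$ is the contribution of the $s$ with $|s-t|\le(\ln n)/\sqrt J$. Using (8) for nonresonant $s$, and (7) with $\gamma=\ell+M$ for the rest,
$$E_t[W';\ |S_t-\ell|<M]\le\frac{CM^2}{n}+Ce^M\Big(\int_{|y|>(\ln n)/\sqrt J}e^{-cny^2}dy+n^{24}e^{-cn}\Big)=o(n^{-1/2}).$$
The function $w\mapsto\min(1,d/w)$ is Lipschitz, so we may replace $W$ by $W_t$ in (11). We may also replace $P_t$ by $Q_t$ and discard the $t$ within distance one of the endpoints, since $T$ is exponentially large.

Put $x=S_t-\ell$ and $\xi=S_t'/\sqrt J$. Note that $\int g\psi''=-\int g\psi'^2$. By Hoeffding's inequality, both $-S_t''$ and $\sum_i(N_i/t)^2\psi'(\theta_i)^2$ equal $J+O(\sqrt n\ln n)$, except with probability $o(n^{-1/2})$. Since the third derivative of $S$ is $O(n)$, Taylor's formula gives
$$S_{t+v/\sqrt J}-\ell=x+\xi v-v^2/2+o(1)\qquad(|v|\le\ln n).$$
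We have $e^\ell/(T\sqrt J)=(2\pi)^{-1/2}$. Completing the square in the integral for $W_t$, we find, uniformly for bounded $x$ and $\xi$,
$$W_t=e^hp(h)+o(1),\qquad h=x+\xi^2/2,\qquad p(h)=\Pr\big(|h-\zeta^2/2|<M\big),$$
where $\zeta$ is a standard normal variable.

Condition again on the $N_i$ and $|\theta_i|$, which fixes $x$. Outside the exceptional event, the Berry–Esseen theorem for the random signs in $U$ shows that $\xi$ is standard normal up to $o(1)$. Moreover $x$ falls in any subinterval of $(-M,M)$ with probability $\rho$ times its length, up to $o(n^{-1/2})$. On $|x|<M$, the law of $(x,\xi)$ divided by $\rho$ therefore converges weakly to $dx\,\varphi(\xi)\,d\xi$, uniformly in $t$. The image of this measure under $h=x+\xi^2/2$ is $p(h)\,dh$. Thus (11) becomes
$$E_0\min(W,d)=\rho\int_{-\infty}^{\infty}\min\big(p(h),\,de^{-h}\big)\,dh+o(n^{-1/2}).\tag{12}$$

For $h\le\ln d$ the minimum is $p(h)=\Pr(\zeta^2/2<h+M)$. This part of the integral equals
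$$E(M+\ln d-\zeta^2/2)_+ ,$$
which differs from $M+\ln d-\frac12$ by a quantity that vanishes as $M\to\infty$. For $h>\ln d$ the integrand is dominated by $de^{-h}$ and converges to it, so this part tends to 1.

The term $M\rho$ now cancels in (10). Letting $M\to\infty$ and inserting (2), we arrive at
$$R=\Phi(z)+\frac{\varphi(z)}{\sigma\sqrt n}\left[\frac{\kappa(1-z^2)}{6\sigma^2}+\frac12+\ln\big(1-\Phi(z)\big)\right]+o(n^{-1/2}).\tag{13}$$

For large $n$ the explicit part of (13) increases with $z$ on any bounded interval. At $T=e^{\pm\epsilon}T_*$ it equals
$$r\pm\frac{\epsilon\,\varphi(z_r)}{\sigma\sqrt n}+o(n^{-1/2}).$$
Together with the cases $z\to\pm\infty$ of Section 3.2, this proves the statement of Section 2.

Comparing (4) with (13), we also see that the test based on $\max_tS_t$ reaches any error $r$ up to a constant fraction of $T_*$. For Kendall's choice of $\psi$ this is his cosine test. It is therefore optimal up to a constant factor in the scale of the multiples.

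## 4 Summary

The accuracy of the integer multiple rule for the $\gamma$-branch improves from 3.3% to 2.94% with the original integers, and to 0.78% with a unit of 33.98 MeV. A single unit of 27.45 MeV serves all stable hadrons within 1.68%. These values are optimal in the ranges stated.

Most of the gain comes from the smaller unit, and none of these rules is evidence for a physical quantum of mass. The original rule has a chance probability of about 2%.

Formula (1) gives the asymptotically exact limit beyond which no test can establish a rule with a fitted unit at a given error. It assumes many independent masses and a common smooth law for the residuals, and we have not applied it numerically to the eleven masses of Table I.

## References

[1] E. L. Koschmieder, hep-ph/0002179; extended in hep-ph/0011158 and arXiv:0804.4848.

[2] Y. Nambu, Prog. Theor. Phys. **7**, 595 (1952).

[3] M. H. Mac Gregor, hep-ph/0506033, which reviews Palazzi's fits; see also P. Palazzi, physics/0301074.

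[4] K. O. Greulich, J. Mod. Phys. **1**, 300 (2010).

[5] S. Navas et al. (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[6] A. Radu, arXiv:1102.2815.

[7] S. R. Broadbent, Biometrika **42**, 45 (1955); **43**, 32 (1956).

[8] D. G. Kendall, Phil. Trans. R. Soc. A **276**, 231 (1974).

[9] J. T. Kent, J. Appl. Probab. **12**, 515 (1975).

[10] P. R. Freeman, J. R. Statist. Soc. A **139**, 20 (1976).

[11] T. S. Han and S. Verdú, IEEE Trans. Inf. Theory **39**, 752 (1993); M. Hayashi, ibid. **52**, 1562 (2006); S. Watanabe and M. Hayashi, arXiv:1404.5507.

[12] M. V. Burnashev and I. A. Begmatov, Theory Probab. Appl. **35**, 556 (1990).

[13] R. B. Davies, Biometrika **64**, 247 (1977).

[14] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sections XVI.4 and XVI.5.

[15] M. Drmota and R. F. Tichy, *Sequences, Discrepancies and Applications* (Springer, 1997), Theorem 1.21. It is stated there for point sets and extends to probability measures by approximation.
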